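\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbf d}
\numberwithin{equation}{section}
\title[Tsen rank and unequal degrees]{Tsen rank and systems of equations of unequal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every field of finite Diophantine dimension has finite Tsen rank. This comes from a study of the bound $n\le d_1^i+\dots+d_r^i$ for anisotropic systems of degrees $d_1,\dots,d_r$ in $n$ variables, which Lang obtained assuming normic forms of order $i$ in every degree. For polynomials without constant term we remove this hypothesis: a field has Tsen's property $T_i$ if and only if it is strongly $C_i$. For forms over an arbitrary $C_i$ field we prove the bound away from a single prime, and we control the loss at that prime. There is no loss if the exponent $i$ is approached by forms whose degrees are powers of one prime.
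\end{abstract}
\maketitle

\section{Introduction}
A system of equations may have only the trivial solution although each of its equations has many. Suppose that, over a given field, a single equation of degree $d$ has a nontrivial solution whenever it involves more than $d^i$ variables. Do more than $d_1^i+\dots+d_r^i$ variables suffice for $r$ equations of degrees $d_1,\dots,d_r$? We show that they do for polynomials without constant term. For forms they do provided the degrees avoid one prime depending on the field. A bound for the loss at that prime then shows that the Tsen rank of a field is finite whenever its Diophantine dimension is finite.

Throughout, $k$ is an arbitrary field and $i\ge0$ is a real number. A \emph{system} of degrees $d_1,\dots,d_r\ge1$ in $n\ge 1$ variables is a family of polynomials $f_j\in k[x_1,\dots,x_n]$ with $f_j(0)=0$ and $\deg f_j\le d_j$. The numbers $d_j$ are part of the data. It is a \emph{system of forms} if each $f_j$ is zero or homogeneous of degree $d_j$. A system is \emph{anisotropic} if the origin is its only common zero in $k^n$. The inequality in question is
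\begin{equation}\label{eq:main}
 n\le d_1^i+\dots+d_r^i .
\end{equation}
The field $k$ is $T_i$ if \eqref{eq:main} holds for all anisotropic systems. It is \emph{strongly $C_i$} if \eqref{eq:main} holds for those with $r=1$, and it is $C_i$ if \eqref{eq:main} holds for single anisotropic forms. Thus $T_i$ implies strongly $C_i$, which implies $C_i$. The \emph{Tsen rank} and the \emph{Diophantine dimension} of $k$ are the least integers $i$ for which $k$ is $T_i$ and $C_i$, respectively, or $\infty$ if there is no such integer. For a prime $p$ we write $[d]_p$ for the largest power of $p$ dividing $d$.

Property $T_i$ is due to Tsen \cite{Tsen} and the other two are due to Lang \cite{Lang}. A \emph{normic form of order $i$} is an anisotropic form of degree $d>1$ in $d^i$ variables. Lang passed from single equations to \eqref{eq:main} under the hypothesis that $k$ has normic forms of order $i$ in every degree. Nagata \cite{Nagata} showed that normic forms are not needed when all the $d_j$ are equal. For unequal degrees the hypothesis has remained in place; see \cite[Chapter 3]{Greenberg} and \cite[Chapter 5]{Pfister}. It is a real restriction: a field without proper extensions of odd degree has no anisotropic binary form of odd degree. Raising the forms to a common degree and applying Nagata's theorem gives only $n\le r\lcm(d_1,\dots,d_r)^i$, and this is not bounded by $\sum d_j^N$ for any fixed $N$. So these results do not bound the Tsen rank of a $C_i$ field, and the relation between the two invariants has been an open problem; see \cite[Chapter 27]{Lorenz}.

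For polynomials without constant term, Lang's hypothesis can be dropped altogether.

\begin{theorem}\label{thm:strong}
A field is $T_i$ if and only if it is strongly $C_i$.
\end{theorem}

Forms are harder, since a form of small degree cannot be regarded as one of larger degree. Our main result confines the difficulty to one prime.

\begin{theorem}\label{thm:prime}
Let $k$ be a $C_i$ field. There exist a prime $p$ and a real number $b\ge0$ such that every anisotropic system of forms of degrees $d_1,\dots,d_r$ in $n$ variables over $k$ satisfies
\begin{equation}\label{eq:prime}
 n\le\sum_{j=1}^r d_j^{\,i}\,[d_j]_p^{\,b}.
\end{equation}
In particular, \eqref{eq:main} holds for all anisotropic systems of forms whose degrees are prime to $p$.
\end{theorem}

\begin{corollary}\label{cor:finite}
A field has finite Tsen rank if and only if it has finite Diophantine dimension.
\end{corollary}

The factor $[d_j]_p^b$ can be removed under a hypothesis much weaker than Lang's.

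\begin{theorem}\label{thm:normic}
Let $k$ be a $C_i$ field with $i>0$. Suppose that there is a prime $p$ with the following property: for every $\beta<i$, some finite extension of $k$ has an anisotropic form of degree $q=p^a>1$ in at least $q^\beta$ variables. Then \eqref{eq:main} holds for all anisotropic systems of forms over $k$, and $k$ is $T_{i+1}$.
\end{theorem}

In particular one normic form of order $i$ and of prime power degree, over one finite extension, is enough. Such a form often exists for structural reasons.

\begin{corollary}\label{cor:cases}
Let $k$ be a $C_i$ field, where $i$ is a positive integer. The conclusions of Theorem~\ref{thm:normic} hold in each of the following cases.
\begin{enumerate}
\item $\chr k\ne2$ and $\cd_2(k)=i$.
\item $\chr k=p>0$ and $[k:k^p]=p^i$.
\item $i=2$ and some finite extension of $k$ has nonzero Brauer group.
\item $i=1$.
\end{enumerate}
\end{corollary}

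We do not prove that the Tsen rank is equal to the Diophantine dimension, nor that one can always take $b=0$ in \eqref{eq:prime}. Remark~\ref{rem:open} describes what remains.

Section~\ref{sec:subst} sets up the substitution of systems into one another, which is the method of Lang and Nagata, and proves Theorem~\ref{thm:strong}. Section~\ref{sec:product} adds a product construction. Multiplying anisotropic forms of coprime degrees to reach a new degree is the device behind Ax's example \cite{Ax}. Here we multiply whole systems, block by block, after a substitution that is chosen separately for each combination of blocks. This gives recursions over all degrees at once, from which Theorems~\ref{thm:prime} and~\ref{thm:normic} follow in Sections~\ref{sec:prime} and~\ref{sec:normic}. The losses in the product are absorbed by first passing to a high power of each system, as in Strassen's theory of asymptotic spectra \cite{Strassen}. No result of that theory is used.

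\section{Substitution and profiles}\label{sec:subst}
The \emph{profile} of an anisotropic system of degrees $d_1,\dots,d_r$ in $n$ variables is the finitely supported function on the positive integers given by
\[
 \mu(d)=\frac{\#\{j:d_j=d\}}{n}.
\]
By a profile we always mean one arising in this way over $k$. It is \emph{homogeneous} if it arises from a system of forms. For a function $w$ on the positive integers put
\[
 \langle\mu,w\rangle=\sum_d\mu(d)w(d).
\]
We also write $d^\alpha$ for the function $d\mapsto d^\alpha$. Thus a system violates \eqref{eq:main} precisely when $\langle\mu,d^i\rangle<1$.

Taking several copies of a system in disjoint sets of variables preserves anisotropy and does not change the profile. Hence finitely many profiles can be realised in the same number $n$ of variables, with all the integers $n\mu(d)$ divisible by any prescribed positive integer.

\begin{lemma}\label{lem:subst}
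Let $\mu$ be a profile, and let $\nu_d$ be a profile for each $d\in\supp\mu$. Then
\[
 e\longmapsto\sum_{d\in\supp\mu,\ d\mid e}\mu(d)\,\nu_d(e/d)
\]
is a profile. It is homogeneous if $\mu$ and all the $\nu_d$ are.
\end{lemma}
\begin{proof}
Let $h_d$ be an anisotropic system with profile $\nu_d$ in $n_d$ variables. Realise $\mu$ by a system in $n$ variables such that $n_d$ divides $n\mu(d)$ for all $d$. Divide its $n\mu(d)$ members of degree $d$ into groups of size $n_d$, and substitute each group for the variables of $h_d$. This replaces these members by $n\mu(d)\nu_d(e)$ polynomials of degree $de$ for each $e$. The common zeros in $k^n$ are unchanged because $h_d$ is anisotropic.
\end{proof}

In particular the $N$-th power $\mu^{*N}$ of a profile under Dirichlet convolution is a profile. If $w$ is completely multiplicative, then
\begin{equation}\label{eq:power}
 \langle\mu^{*N},w\rangle=\langle\mu,w\rangle^N,\qquad
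 |\supp\mu^{*N}|\le(N+1)^{|\supp\mu|}.
\end{equation}

For a positive integer $D$, let $c(D)$ be the infimum of $r/n$ over all anisotropic systems of $r$ forms of degree $D$ in $n$ variables. Define $c^*(D)$ in the same way using $r$ polynomials of degree at most $D$ without constant term. The form $x^D$ shows that $c^*(D)\le c(D)\le1$. Apply Lemma~\ref{lem:subst} with each $\nu_d$ supported at one point. For a homogeneous profile $\mu$ we obtain
\begin{equation}\label{eq:c}
 c(T)\le\sum_{d\in\supp\mu}\mu(d)\,c(T/d)\qquad\text{if every $d\in\supp\mu$ divides $T$},
\end{equation}
and in particular
\begin{equation}\label{eq:submult}
 c(DE)\le c(D)c(E)\le c(D).
\end{equation}
For any profile $\mu$ we obtain
\begin{equation}\label{eq:cstar}
 c^*(T)\le\sum_{d\in\supp\mu}\mu(d)\,c^*(\lfloor T/d\rfloor)\qquad\text{if }T\ge\max\supp\mu .
\end{equation}

The next lemma is the theorem of Lang and Nagata \cite{Lang,Nagata}. We repeat their proof, since we allow real exponents.

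\begin{lemma}\label{lem:LN}
If $k$ is $C_i$, then $c(D)\ge D^{-i}$ for all $D$. If $k$ is strongly $C_i$, then $c^*(D)\ge D^{-i}$ for all $D$.
\end{lemma}
\begin{proof}
We treat both statements together. Suppose that $f$ is an anisotropic system of $r$ members of degree $D$ in $n$ variables, and that $n/r>\rho>D^i$. Then $n>r$, so $k$ is not algebraically closed, by the dimension theorem. The norm form of a proper finite extension is anisotropic. Substituting it repeatedly into itself gives an anisotropic form, of some degree $e$, in a number $N$ of variables as large as we please. Take $N$ so large that $n\lfloor N'/r\rfloor\ge\rho N'$ for all $N'\ge N$.

Substitute $\lfloor N/r\rfloor$ copies of $f$, in disjoint variables, into this form, and set its remaining variables equal to zero. The result is anisotropic, has degree $eD$, and has at least $\rho N$ variables. After $t$ such steps we have a single anisotropic polynomial of degree $eD^t$ in at least $\rho^tN$ variables. It is a form if $f$ consists of forms. For large $t$ we have $\rho^tN>(eD^t)^i$, a contradiction.
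\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that $k$ is strongly $C_i$ and that some profile satisfies $\langle\mu,d^i\rangle<1$. Choose $\alpha>i$ with $\langle\mu,d^\alpha\rangle<1$. There are $\lambda<1$ and $T_0\ge\max\supp\mu$ such that
\[
 \sum_{d\in\supp\mu}\mu(d)\Bigl(\frac{T}{\lfloor T/d\rfloor}\Bigr)^\alpha\le\lambda\qquad(T\ge T_0).
\]
Put $\Psi(T)=T^\alpha c^*(T)$, which is positive by Lemma~\ref{lem:LN}. By \eqref{eq:cstar} we have $\Psi(T)\le\lambda\max_{D\le T}\Psi(D)$ for $T\ge T_0$. So the maximum of $\Psi$ on an initial segment of the positive integers can only be attained below $T_0$. Hence $\Psi$ is bounded, whereas Lemma~\ref{lem:LN} gives $\Psi(T)\ge T^{\alpha-i}$. This contradiction shows that $k$ is $T_i$. The converse is trivial.
\end{proof}

\section{Products of systems}\label{sec:product}
From now on all profiles are homogeneous. The argument just given used the freedom to round $T/d$ down. For forms, \eqref{eq:c} is available only while $T$ remains divisible by the degrees. The following inequality replaces divisibility by an additive condition.

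\begin{proposition}\label{prop:product}
Let $\mu_0,\dots,\mu_s$ be profiles, put $\Delta=\prod_{t=0}^s\supp\mu_t$, and let $T$ be a positive integer. Suppose that for each $\dd=(d_0,\dots,d_s)\in\Delta$ we are given positive integers $D_0(\dd),\dots,D_s(\dd)$ with $\sum_td_tD_t(\dd)=T$. Then
\[
 c(T)\le\sum_{\dd\in\Delta}\ \sum_{t=0}^s\mu_t(d_t)\,c\bigl(D_t(\dd)\bigr).
\]
\end{proposition}
\begin{proof}
Fix $\varepsilon>0$. For each of the finitely many values $D=D_t(\dd)$, choose an anisotropic system $h_D$ of $r_D$ forms of degree $D$ in $n_D$ variables with $r_D/n_D\le c(D)+\varepsilon$. Realise $\mu_0,\dots,\mu_s$ by anisotropic systems $f_0,\dots,f_s$ in the same variables $x_1,\dots,x_n$, in such a way that every $n\mu_t(d)$ is divisible by every $n_D$. Call the members of $f_t$ of degree $d$ the \emph{$d$-block} of $f_t$.

Fix $\dd$ and $t$, and put $D=D_t(\dd)$. Substitute the $d_t$-block of $f_t$ into copies of $h_D$, as in Lemma~\ref{lem:subst}. This gives forms $g_1,\dots,g_m$ of degree $d_tD$, where
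\[
 m=m_{\dd,t}\le n\mu_t(d_t)\bigl(c(D)+\varepsilon\bigr).
\]
They all vanish at a point of $k^n$ if and only if the block does. With a new indeterminate $X$, set
\[
 G_{\dd,t}=g_1+g_2X+\dots+g_mX^{m-1},\qquad G_\dd=\prod_{t=0}^sG_{\dd,t}.
\]
The coefficients of $G_\dd$ as a polynomial in $X$ are forms of degree $T$, and there are at most $\sum_tm_{\dd,t}$ of them.

The coefficients of all the $G_\dd$ together make up an anisotropic system. Indeed, let $x\in k^n$ be nonzero. For each $t$ some block of $f_t$, say the $d_t$-block, does not vanish at $x$. For this choice of $\dd$, every factor $G_{\dd,t}(x)$ is a nonzero element of the domain $k[X]$, so $G_\dd(x)\ne0$. Therefore $c(T)\le n^{-1}\sum_{\dd,t}m_{\dd,t}$, and we let $\varepsilon$ tend to zero.
\end{proof}

We shall need decompositions of $T$ into summands of comparable size.

\begin{lemma}\label{lem:partition}
Let $s\ge1$ and $\kappa=2(s+1)$. Let $g_0,\dots,g_s$ be positive integers, each at most $g$, whose greatest common divisor divides $T$. If $T\ge\kappa g^2$, there are positive integers $x_t$ with
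\[
 \sum_{t=0}^sg_tx_t=T,\qquad g_tx_t\ge T/\kappa\quad(0\le t\le s).
\]
\end{lemma}
\begin{proof}
Write $T=\sum g_ty_t$ with $y_t\in\Z$. For $t\ge1$, let $x_t$ be the least integer congruent to $y_t$ modulo $g_0$ such that $g_tx_t\ge T/\kappa$. Then $g_tx_t<T/\kappa+g^2\le2T/\kappa$. The integer $T-\sum_{t\ge1}g_tx_t$ is divisible by $g_0$, and it exceeds $T-2sT/\kappa=2T/\kappa$. Take it to be $g_0x_0$.
\end{proof}

\section{The exceptional prime}\label{sec:prime}
Suppose that one system violates \eqref{eq:main}. Suppose also that, for each prime $p$ occurring in its degrees, some other system violates \eqref{eq:prime}. We multiply these systems together. The system attached to $p$ is the only factor that has to give up divisibility by $p$ in the recursion, and the term $[d]_p^b$ pays for this.

\begin{proposition}\label{prop:recursion}
Let $p_1,\dots,p_s$ be distinct primes, with $s\ge1$. Let $\alpha>0$ and $b\ge3s\alpha$, and put
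\[
 w_0(d)=d^\alpha,\qquad w_t(d)=d^\alpha[d]_{p_t}^b\quad(1\le t\le s),\qquad
 \Phi(T)=\min\bigl(T^\alpha,[T]_{p_1}^b,\dots,[T]_{p_s}^b\bigr).
\]
Suppose that there are profiles $\mu_0,\dots,\mu_s$ with $\langle\mu_t,w_t\rangle<1$ for all $t$. Suppose further that no prime other than $p_1,\dots,p_s$ divides an element of $\supp\mu_0$. Then $c(T)\Phi(T)$ is bounded.
\end{proposition}
\begin{proof}
Put $\kappa=2(s+1)$ and $m=p_1\cdots p_s$, and let $\Delta=\prod_t\supp\mu_t$. The functions $w_t$ are completely multiplicative. If every $\mu_t$ is replaced by $\mu_t^{*N}$, the hypotheses are preserved. By \eqref{eq:power}, the numbers $\langle\mu_t,w_t\rangle$ then decrease exponentially in $N$, while $|\Delta|$ grows polynomially. We may therefore assume that
\begin{equation}\label{eq:small}
 \kappa^\alpha\,|\Delta|\sum_{t=0}^s\langle\mu_t,w_t\rangle\le1.
\end{equation}
Let $B$ be the largest element of the supports of the $\mu_t$, and put
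\[
 L=\max\bigl(B^b,(\kappa B^2m^2)^{3\alpha}\bigr).
\]
We prove by induction on $T$ that $c(T)\Phi(T)\le L$. This is clear if $\Phi(T)\le L$, since $c(T)\le1$. Assume that $\Phi(T)>L$. Then
\begin{equation}\label{eq:large}
 [T]_{p_t}>B\quad(1\le t\le s),\qquad T^{1/3}>\kappa B^2m^2.
\end{equation}

For $1\le t\le s$ let $P_t$ be the least power of $p_t$ with $P_t^b\ge T^\alpha$. Put $P_0=1$ and $P=P_1\cdots P_s$. Then $P\le mT^{s\alpha/b}\le mT^{1/3}$. Fix $\dd\in\Delta$ and consider the integers
\[
 g_t=d_tP/P_t\qquad(0\le t\le s).
\]
Their greatest common divisor divides $g_0=d_0P$, so its prime factors are among $p_1,\dots,p_s$. Its $p_t$-part is at most $[g_t]_{p_t}=[d_t]_{p_t}\le B$. By \eqref{eq:large} it therefore divides $T$. Moreover $g_t\le g:=BmT^{1/3}$, and $\kappa g^2<T$ by \eqref{eq:large}. Take the integers $x_t$ of Lemma~\ref{lem:partition} and put $D_t=D_t(\dd)=x_tP/P_t$. We obtain
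\begin{equation}\label{eq:decomp}
 \sum_{t=0}^sd_tD_t=T,\qquad \frac{T}{\kappa d_t}\le D_t<T,\qquad
 P_u\mid D_t\quad\text{for }u\ne t.
\end{equation}

We claim that
\begin{equation}\label{eq:phi}
 \Phi(D_t)\ge\frac{\Phi(T)}{\kappa^\alpha w_t(d_t)}\qquad(0\le t\le s).
\end{equation}
We check each of the terms whose minimum is $\Phi(D_t)$. First, $D_t^\alpha\ge T^\alpha/(\kappa d_t)^\alpha$ by \eqref{eq:decomp}. Next, for $1\le u\le s$ with $u\ne t$ we have $[D_t]_{p_u}^b\ge P_u^b\ge T^\alpha\ge\Phi(T)$. Finally, let $t\ge1$. All the summands in \eqref{eq:decomp} other than $d_tD_t$ are divisible by $P_t$, so $d_tD_t\equiv T\pmod{P_t}$. Hence $[d_tD_t]_{p_t}\ge\min([T]_{p_t},P_t)$, and
\[
 [D_t]_{p_t}^b\ge\frac{\min([T]_{p_t}^b,T^\alpha)}{[d_t]_{p_t}^b}\ge\frac{\Phi(T)}{w_t(d_t)}.
\]
This proves \eqref{eq:phi}.

Now Proposition~\ref{prop:product}, \eqref{eq:phi} and the induction hypothesis give
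\[
 c(T)\Phi(T)\le\sum_{\dd\in\Delta}\sum_{t=0}^s\mu_t(d_t)\,\kappa^\alpha w_t(d_t)\,c\bigl(D_t(\dd)\bigr)\Phi\bigl(D_t(\dd)\bigr)
 \le L\kappa^\alpha|\Delta|\sum_{t=0}^s\langle\mu_t,w_t\rangle .
\]
The right side is at most $L$ by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
If \eqref{eq:main} holds for all anisotropic systems of forms, take $b=0$ and any $p$. Otherwise there is a profile $\mu_0$ with $\langle\mu_0,d^i\rangle<1$. Let $p_1,\dots,p_s$ be the primes dividing the elements of its support. We have $s\ge1$, since fewer than $n$ linear forms in $n$ variables have a nontrivial common zero. Put
\[
 b=3s(i+1).
\]
We show that \eqref{eq:prime} holds with this $b$ and one of these primes.

If it does not, there are profiles $\mu_1,\dots,\mu_s$ with $\langle\mu_t,d^i[d]_{p_t}^b\rangle<1$. The finitely many strict inequalities for $\mu_0,\dots,\mu_s$ persist when $d^i$ is replaced by $d^\alpha$ for some $\alpha$ with $i<\alpha\le i+1$. Then $b\ge3s\alpha$, so Proposition~\ref{prop:recursion} gives a constant $L$ with $c(T)\le L/\Phi(T)$ for all $T$.

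Let $Y\ge m=p_1\cdots p_s$, and let $T$ be the product over $t$ of the least power of $p_t$ that is at least $Y$. Then $Y\le T\le mY^s\le Y^{2s}$, so $[T]_{p_t}^b\ge Y^{3s\alpha}\ge T^\alpha$ for each $t$. Thus $\Phi(T)=T^\alpha$. Lemma~\ref{lem:LN} now gives $T^{-i}\le c(T)\le LT^{-\alpha}$, which is false for large $Y$.
\end{proof}

\begin{lemma}\label{lem:components}
Let $N\ge0$. If $n\le\sum d_j^N$ for all anisotropic systems of forms over $k$, then $k$ is $T_{N+1}$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_r$ be an anisotropic system of degrees $d_1,\dots,d_r$ in $n$ variables. Replace each $f_j$ by its homogeneous components of degrees $1,\dots,d_j$. A common zero of the components is a common zero of the $f_j$, so the resulting system of forms is anisotropic. Hence $n\le\sum_j\sum_{e=1}^{d_j}e^N\le\sum_jd_j^{N+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
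A $T_i$ field is $C_i$. Conversely, let $k$ be $C_i$ and take $b$ as in Theorem~\ref{thm:prime}. Since $[d]_p\le d$, Lemma~\ref{lem:components} applies with $N=i+b$. So $k$ is $T_{i+b+1}$.
\end{proof}

\section{Degrees that are powers of one prime}\label{sec:normic}
We now apply Proposition~\ref{prop:product} with two factors. One comes from a system violating \eqref{eq:main}, and the other from an anisotropic form of prime power degree. The recursion extends the estimate given by that form to all degrees whose $p$-part is large enough.

\begin{proposition}\label{prop:spread}
Let $0<\beta<\alpha$, and let $q>1$ be a power of a prime $p$. Suppose that $c(q)\le q^{-\beta}$ and that some profile $\mu$ satisfies $\langle\mu,d^\alpha\rangle<1$. Then $c(T)\Theta(T)$ is bounded, where
\[
 \Theta(T)=\min\bigl(T^\beta,[T]_p^\alpha\bigr).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:power} we may assume that $2^\alpha\langle\mu,d^\alpha\rangle\le1/2$. Let $B=\max\supp\mu$. For $T\ge2B$, let $Q=Q(T)$ be the largest power of $q$ that is at most $T/(2B)$, so that $Q>T/(2Bq)$. Since $\alpha>\beta$, we can choose $L\ge2B(2Bq)^\beta$ so large that $\Theta(T)>L$ implies
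\[
 T\ge2B,\qquad [T]_p\ge B,\qquad Q\ge B,\qquad Q^\alpha\ge T^\beta.
\]
We prove by induction on $T$ that $c(T)\Theta(T)\le L$. As before we may assume that $\Theta(T)>L$.

Let $d\in\supp\mu$. The number $\gcd(d,Q)=[d]_p$ divides $T$, so there is an integer $e$ with $1\le e\le d$ and $Qe\equiv T\pmod d$. Write
\[
 T=dD+Qe .
\]
Since $Qe\le T/2$, we have $T/(2d)\le D<T$. Also $[dD]_p\ge\min([T]_p,Q)$. Consequently
\[
 D^\beta\ge\frac{T^\beta}{(2d)^\alpha},\qquad
 [D]_p^\alpha\ge\frac{\min([T]_p^\alpha,T^\beta)}{d^\alpha},
\]
and so $\Theta(D)\ge\Theta(T)/(2d)^\alpha$. The induction hypothesis gives $c(D)\Theta(T)\le(2d)^\alpha L$. For the second summand, \eqref{eq:submult} gives $c(Qe)\le c(Q)\le Q^{-\beta}$, whence $c(Qe)\Theta(T)\le(2Bq)^\beta$.

Apply Proposition~\ref{prop:product} to $\mu$ and to the profile of the linear form $x_1$ in one variable, using the decompositions $T=d\cdot D+1\cdot Qe$. There are at most $B$ values of $d$, so
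\[
 c(T)\Theta(T)\le\sum_{d\in\supp\mu}\bigl(\mu(d)(2d)^\alpha L+(2Bq)^\beta\bigr)\le\frac L2+B(2Bq)^\beta\le L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normic}]
Suppose that some profile satisfies $\lambda:=\langle\mu,d^i\rangle<1$. Choose $\alpha>i$ with $\langle\mu,d^\alpha\rangle<1$, and let $m$ be the least common multiple of $\supp\mu$. Choose a positive integer $K$ with $p^{K(\alpha-i)}\ge m^i$, and put $R=p^Km$. Thus $p^{K\alpha}\ge R^i$. Finally choose $\beta$ with $0<\beta<i$ so close to $i$ that
\begin{equation}\label{eq:beta}
 \lambda R^{\,i-\beta}<1.
\end{equation}

By hypothesis there is an anisotropic form of degree $q=p^a>1$ in $n\ge q^\beta$ variables over a finite extension $E/k$. Expand its variables and its values in a basis of $E$ over $k$. This gives an anisotropic system of $[E:k]$ forms of degree $q$ in $n[E:k]$ variables over $k$. Hence $c(q)\le q^{-\beta}$, and Proposition~\ref{prop:spread} provides a constant $L$ with $c\le L/\Theta$.

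Let $N\ge1$ and $T=R^N$. Every $d\in\supp\mu^{*N}$ divides $m^N$, so
\[
 [T/d]_p^\alpha\ge p^{KN\alpha}\ge T^i\ge(T/d)^\beta.
\]
Therefore $\Theta(T/d)=(T/d)^\beta$. By Lemma~\ref{lem:LN}, \eqref{eq:c} and \eqref{eq:power},
\[
 T^{-i}\le c(T)\le\sum_d\mu^{*N}(d)\,L\,(T/d)^{-\beta}\le LT^{-\beta}\lambda^N .
\]
That is, $1\le L(\lambda R^{\,i-\beta})^N$ for all $N$, which contradicts \eqref{eq:beta}. So \eqref{eq:main} holds for all anisotropic systems of forms, and $k$ is $T_{i+1}$ by Lemma~\ref{lem:components}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
It suffices to find a normic form of order $i$ and of prime power degree over a finite extension $E/k$.

In case (1) there is a finite extension $E$ with $H^i(E,\Z/2\Z)\ne0$. By Voevodsky's theorem \cite{Voevodsky} this group is generated by symbols $(a_1)\cup\dots\cup(a_i)$. The Pfister form attached to a nonzero symbol is anisotropic \cite[\S16]{EKM}. It has degree $2$ and $2^i$ variables.

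In case (2) take $E=k$ and the form $\sum_ja_jx_j^p$, where the $a_j$ are a basis of $k$ over $k^p$.

In case (3), primary decomposition gives a central division algebra of prime power degree $q>1$ over some $E$. Its reduced norm is an anisotropic form of degree $q$ in $q^2$ variables.

In case (4), if $k$ is algebraically closed, the conclusions follow from the dimension theorem. Otherwise some finite extension $E$ has an extension of prime degree. One can take the fixed field of an element of prime order in a nontrivial finite Galois extension of $k$, or $E=k$ if $k$ is imperfect. The norm form of this extension of $E$ is normic of order one.
\end{proof}

\begin{remark}\label{rem:open}
By Theorem~\ref{thm:strong}, the Tsen rank equals the Diophantine dimension for all fields if and only if, for integers $i$, every $C_i$ field is strongly $C_i$. We do not decide this. Nor do we decide whether \eqref{eq:main} can fail for forms over a $C_i$ field. In such an example there would be a prime dividing one of the degrees of every system of forms that violates \eqref{eq:main}, and the hypothesis of Theorem~\ref{thm:normic} would fail for every prime. For $i=2$, all finite extensions of the field would have trivial Brauer group. Finally, the number $b$ in Theorem~\ref{thm:prime} depends on the field through the number $s$ of primes in one violating system. The proof of Corollary~\ref{cor:finite} therefore does not bound the Tsen rank in terms of the Diophantine dimension alone.
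\end{remark}

\end{document}
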